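\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\PE}{\mathrm{PE}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\arm}{\mathrm{arm}}
\newcommand{\leg}{\mathrm{leg}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sN}{\mathsf{N}}

\title{$2d$-$4d$ Connection between Parafermionic Block\\ and Instanton Partition Function on $\mathbb{R}^4/\mathbb{Z}_r$:\\ a Proof for General $(n,r)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove, for every $n$ and $r$ and to all orders in the instanton expansion, that the Coulomb gas blocks of the coset $\widehat{\mathfrak{sl}}(n)_r\oplus\widehat{\mathfrak{sl}}(n)_k/\widehat{\mathfrak{sl}}(n)_{r+k}$ are the $U(n)$ instanton partition functions on $\mathbb{R}^4/\mathbb{Z}_r$. The result covers any number of semi-degenerate insertions and all $SU(n)$ holonomies. Itoyama, Oota and Yoshioka proposed to reach this correspondence by a root of unity limit from five dimensions. We show that the limit exists for the vertex operator itself and for the basis in which it factorizes. In the $2d$ side, the Jackson integrals converge to integrals of parafermionic screening currents, with no projection put in by hand. In the $4d$ side, a positive quadratic form selects the first Chern class, and the normalization function is obtained in closed form. The constant relating the two sides is an explicit product of gamma functions. This evaluates an $A_{n-1}$ parafermionic Selberg integral.
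\end{abstract}

\section{Introduction}

The AGT relation \cite{AGT,W09} equates $W_n$ conformal blocks with instanton sums on $\mathbb{R}^4$. On $\mathbb{R}^4/\mathbb{Z}_r$ the $W_n$ algebra is expected to be replaced by the coset
\begin{equation}\label{coset}
\widehat{\mathfrak{sl}}(n)_r\oplus\widehat{\mathfrak{sl}}(n)_k\,/\,\widehat{\mathfrak{sl}}(n)_{r+k},
\end{equation}
accompanied by $\widehat{\mathfrak{sl}}(r)_n$ and a Heisenberg algebra \cite{BF,NT}. The evidence consists mainly of low order comparisons for $(n,r)=(2,2)$ and $(2,4)$ \cite{BF,BMT,BBB,W11,AT} and of character identities \cite{ABT}. The cases $n=1$ and $n=r=2$ have also been treated through the resolved space \cite{PSS,BBFLT,HJ}. Belavin, Bershtein and Tarnopolsky \cite{BBT} conjectured an analogue of the basis of \cite{AFLT}, labeled by colored Young diagrams, in which the vertex operator factorizes. They expected it to be a root of unity limit of the basis of \cite{AFHKSY}, and checked the factorization up to level two for $n=r=2$. To our knowledge, no proof has been given for general $(n,r)$.

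Itoyama, Oota and Yoshioka \cite{IOY} proposed to derive all these cases from the $q$-lifted relation by the limit (see also \cite{Ug,Kim})
\begin{equation}\label{limit}
q=\omega\,\ex^{-h},\qquad t=\omega\,\ex^{-\beta h},\qquad \omega=\ex^{2\pi\im/r},\qquad h\to+0 .
\end{equation}
We have rescaled their $h$. Their procedure rests on three unproved steps:
\begin{enumerate}
\item the $q$-lifted AGT relation is assumed;
\item the parafermionic screening charge, studied further in \cite{IOY2}, is extracted from the Jackson integral by a formal projection;
\item the normalization function that turns the $5d$ sum into the orbifold sum is assumed to be the same for all contributing fixed points, and is computed on one of them.
\end{enumerate}
The first step is now a theorem \cite{Neg,FOS}. Its four-point Dotsenko-Fateev form, together with the limit $q\to1$, was proved recently in \cite{YCWZ,CYWZ}, following \cite{CWZ}. These works settle $r=1$. For $r>1$ the limit is singular in both sides. The instanton coefficients have poles in $h$ whose order depends on the holonomy, and the Jackson nodes spread over $r$ rays whose contributions partly cancel.

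In this paper we prove the second and third steps and obtain, for all $n$ and $r$,
\begin{equation}\label{intro}
(U(1)\text{ factor})\times(\text{parafermionic block})=\pm\,(\text{gamma functions})\times Z^{\mathbb{R}^4/\mathbb{Z}_r}.
\end{equation}
The precise statement is Eq.\ (\ref{main}), which holds for linear quivers of any length. It follows from a stronger result, the Theorem in section five: the basis conjectured in \cite{BBT} exists, and the matrix elements of the screened vertex operator in it are the orbifold bifundamental weights. As in \cite{IOY}, a block means a Coulomb gas block. Generic momenta are reached by rational continuation in the numbers of screening charges, and we show that this continuation exists and is unique.

In section two, we state the theorem of Fukuda, Ohkubo and Shiraishi \cite{FOS}, which is our main input, and write their operator as a Jackson integral. In section three, we take the limit (\ref{limit}) of this integral. In section four, we take the same limit of the instanton weights. In section five, we combine the two limits and give examples.

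\section{$q$-$W$ vertex operator for generic $q$}

The results of this section are essentially known. The sum representation is a version of the topological vertex construction in \cite{FOS}. The link between such sums and screening integrals goes back to \cite{AHS}, and the Jackson form appears in \cite{CYWZ}. We derive them because we need the exact normalization.

\subsection{Notation and the five dimensional relation}

For an integer combination of monomials $D=\sum n_im_i$, let
\[
\PE[D]=\prod(1-m_i)^{-n_i},\quad \mathrm{rk}\,D=\sum n_i,\quad \det D=\prod m_i^{n_i},\quad D^*=\sum n_im_i^{-1}.
\]
We extend $\PE$ to power series as usual, so that $(z)_\infty:=(z;q)_\infty=\PE[-z/(1-q)]$. If $D$ has no constant term, then
\begin{equation}\label{flip}
\PE[D^*]=(-1)^{\mathrm{rk}D}\det D\;\PE[D].
\end{equation}
Set $p=q/t$ and $M=(1-q)(1-t^{-1})$. A box $(i,j)$ has weight $\chi=q^{j-1}t^{1-i}$. For a Young diagram $\lambda$,
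\[
E_\lambda=1-M\sum_{\lambda}\chi=\sum_{\text{addable}}\chi-p\sum_{\text{removable}}\chi
\]
has rank one and determinant one. With $\arm_\lambda(i,j)=\lambda_i-j$ and $\leg_\lambda(i,j)=\lambda'_j-i$, the Nekrasov factor has the two standard forms \cite{NY}
\begin{equation}\label{Nek}
\begin{split}
N_{\lambda\mu}(z)&=\prod_{s\in\lambda}\bigl(1-zq^{\arm_\lambda(s)+1}t^{\leg_\mu(s)}\bigr)\prod_{s\in\mu}\bigl(1-zq^{-\arm_\mu(s)}t^{-\leg_\lambda(s)-1}\bigr)\\
&=\PE\bigl[-zp\,(1-E_\lambda E_\mu^*)/M\bigr].
\end{split}
\end{equation}
For an integer $m\ge0$,
\begin{equation}\label{vanish}
N_{\lambda\mu}(t^m/p)=0\ \text{ unless }\lambda_{i+m}\le\mu_i\text{ for all }i,\qquad
N_{\lambda\mu}(1)=0\ \text{ unless }\mu\subset\lambda .
\end{equation}
Indeed, let $i$ be the first index where the inequality fails. The last box of row $i+m$ of $\lambda$, respectively of row $i$ of $\mu$, then gives a zero. For $n$-tuples $Y,Y'$ we write
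\[
N_{Y'Y}(v,u)=\prod_{a,b=1}^nN_{Y'_aY_b}(v_a/u_b).
\]

Let $\mathcal F$ be the space of polynomials in $b^a_{-m}$ ($1\le a\le n$, $m>0$), with $\deg b^a_{-m}=m$ and
\[
[b^a_m,b^c_{-m}]=\delta^{ac}\,m/\tau_m,\qquad \tau_m=\frac{1-t^m}{1-q^m}.
\]
Below, all sums over $m$ run over $m>0$. Define
\begin{align}
\Lambda_a(z)&=\exp\Bigl(\sum_m\frac{1-t^{-m}}{m}z^m\Bigl[b^a_{-m}+(1-p^{-m})\sum_{c<a}b^c_{-m}\Bigr]\Bigr)\exp\Bigl(-\sum_m\frac{1-t^m}{m}z^{-m}b^a_m\Bigr),\notag\\
S_a(y)&=\exp\Bigl(\sum_m\frac{\tau_m}{m}y^m\bigl[b^{a+1}_{-m}-p^{-m}b^a_{-m}\bigr]\Bigr)\exp\Bigl(\sum_m\frac{\tau_m}{m}p^my^{-m}\bigl[b^a_m-b^{a+1}_m\bigr]\Bigr).\label{S}
\end{align}
Comparing the exponents, we find
\begin{equation}\label{LS}
:\Lambda_a(ty)S_a(qy):\;=\;:\Lambda_{a+1}(ty)S_a(y):.
\end{equation}
For $H=\{a_1<\dots<a_k\}$, set $u_H=\prod_{a\in H}u_a$ and $\Lambda_H(z)=\,:\prod_l\Lambda_{a_l}(p^{l-1}z):$. The currents $\mathcal T_u^{(k)}(z)=\sum_{|H|=k}u_H\Lambda_H(z)$ generate the $q$-$W_n$ algebra times a Heisenberg algebra.

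We quote three facts from \cite{FOS}, valid for generic $q,t,u,v$.

\medskip\noindent
(F1) There is a unique operator $\cV(x)$ on $\mathcal F$ with $\langle0|\cV(x)|0\rangle=1$ and
\begin{equation}\label{def}
\Bigl(1-\frac xz\Bigr)\mathcal T^{(k)}_v(z)\,\cV(x)=\Bigl(1-\frac{x}{p^kz}\Bigr)\cV(x)\,\mathcal T^{(k)}_u(z),\qquad k=1,\dots,n .
\end{equation}

\noindent
(F2) Let $B_Y$ be the product over $a$ of the monic Macdonald polynomials of shape $Y_a$ with power sums $b^a_{-m}$. The zero mode of $\mathcal T^{(1)}_u$ has eigenvectors $\cP_Y(u)=B_Y+\cdots$. The dots denote a combination of $B_{Y'}$ with $|Y'|=|Y|$ and $\sum_aa|Y'_a|<\sum_aa|Y_a|$.

\medskip\noindent
(F3) There are signed monomials $m_Y$ in $q,t,p^{1/2},u$ such that the vectors
\begin{equation}\label{K}
K_Y(u)=m_Y\prod_a\prod_{s\in Y_a}\bigl(1-q^{\arm(s)}t^{\leg(s)+1}\bigr)\prod_{a<b}N_{Y_aY_b}(u_a/u_b)\;\cP_Y(u)
\end{equation}
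satisfy
\begin{equation}\label{FOS}
\cV(x)K_Y(u)=\sum_{Y'}\Bigl(x\prod_a\frac{u_a}{v_a}\Bigr)^{|Y'|}x^{-|Y|}\,\frac{N_{Y'Y}(v,u)}{N_{Y'Y'}(v,v)}\,K_{Y'}(v).
\end{equation}

Eq.\ (\ref{FOS}) is the main theorem of \cite{FOS} divided by the norm of $K_{Y'}$, with the framing factors absorbed in $m_Y$. Our $N_{\lambda\mu}(z)$ is their $N_{\lambda\mu}(pz)$, and $b^a_m=p^{(a-1)m/2}a^{(a)}_m$ in terms of their oscillators. We will use the following consequence of (\ref{FOS}): a matrix element of $\cV$ between oscillator monomials is a rational function whose denominator is a polynomial in $(q,t,u)$ times a polynomial in $(q,t,v)$.

\subsection{Vertex operator as a sum over Young diagrams}

Let $\nu=(\nu^1,\dots,\nu^{n-1})$ be Young diagrams, with $\nu^0=\nu^n=\emptyset$. Set
\[
\xi_a=x\prod_{c\le a}\frac{u_c}{v_c},\qquad E_a=E_{\nu^a},\qquad D_a=\xi_{a-1}E_{a-1}-\xi_aE_a/p .
\]
Let $O_\nu$ be the normal ordered exponential fixed by the contractions
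\begin{equation}\label{O}
\Lambda_a(z)O_\nu=\PE[D_a/z]:\Lambda_a(z)O_\nu:,\quad
O_\nu\Lambda_a(z)=\PE\Bigl[zD_a^*+(p-1)\frac zx\Bigr]:\Lambda_a(z)O_\nu:.
\end{equation}
By (\ref{S}), an extra factor $S_a(y)$ inside the normal ordering has the effect
\begin{equation}\label{shift}
D_a\to D_a+(1-t)y/p,\qquad D_{a+1}\to D_{a+1}-(1-t)y
\end{equation}
in both contractions. Introduce the weights
\[
\cA_\nu=\prod_{a=1}^{n-1}\frac{(u_{a+1}/v_a)^{|\nu^a|}}{N_{\nu^a\nu^a}(1)}\prod_{a=1}^nN_{\nu^{a-1}\nu^a}(v_a/u_a).
\]
We show that $\sum_\nu\cA_\nu O_\nu$ satisfies (\ref{def}), as a formal series in the $u_{a+1}/v_a$ at fixed generic $v_a/u_a$. The mechanism is the pole cancellation familiar from $qq$-characters \cite{Nek}.

A box $\chi$ added to $\mu$ multiplies $N_{\lambda\mu}(z)$ by $\PE[-zE_\lambda/\chi]$. A box added to $\lambda$ multiplies it by $\PE[-zp\chi E_\mu^*]$. Let $\nu^+$ be obtained by adding $\chi$ to $\nu^a$, and put $z_0=\xi_a\chi$ and $E_a^+=E_a-M\chi$. Using (\ref{flip}), we get
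\begin{equation}\label{ratio}
\frac{\cA_{\nu^+}}{\cA_\nu}=-\frac{v_{a+1}}{v_a}\,\PE\Bigl[-\frac{\xi_{a-1}E_{a-1}}{z_0}-\frac{\xi_{a+1}E_{a+1}}{pz_0}+\frac{E_a}{\chi}+\frac{E_a^+}{p\chi}\Bigr].
\end{equation}

We have $\mathrm{rk}\,D_a=0$ and $\det D_a=pv_a/u_a$. By (\ref{flip}), the terms labeled by $(H,\nu)$ in the two sides of (\ref{def}) are therefore the expansions at $z=\infty$ and at $z=0$ of the same function,
\[
\cA_\nu\,v_H\Bigl(1-\frac xz\Bigr)\prod_{l=1}^k\frac{\cY_{a_l}(p^lz)}{\cY_{a_l-1}(p^{l-1}z)}:\Lambda_H(z)O_\nu:,\qquad \cY_a(z)=\PE[-\xi_aE_a/z].
\]
It suffices to show that the residues at $z\ne0$ cancel in the sum. The factor $\cY_0(z)=1-x/z$ is canceled by the prefactor, and $\cY_n$ has no pole. If both $a$ and $a+1$ belong to $H$, then $\cY_a$ drops out.

The remaining poles are simple and come in pairs at $p^{l-1}z=z_0$. One member is $(H,\nu^+)$ with $a_l=a$ and $a+1\notin H$. The other is $(H',\nu)$, where $H'$ has $a+1$ in place of $a$. Their operator parts agree by (\ref{LS}) and (\ref{shift}) with $y=z_0/t$. Their scalar residues are opposite by (\ref{ratio}). Hence (F1) gives
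\begin{equation}\label{sum}
\sum_\nu\cA_\nu O_\nu=\Bigl(\sum_\nu\cA_\nu\Bigr)\cV(x).
\end{equation}

For $n=1$ this says $\cV=O_\emptyset$. Take the vacuum expectation value of $n$ such rank one operators, the $a$-th from the left being placed at $x=v_a$ with $v/u=v_a/u_a$. By (\ref{FOS}) it equals $\sum_\nu\cA_\nu$. Wick's theorem then gives
\begin{equation}\label{norm}
\sum_\nu\cA_\nu=\prod_{a<b}\PE\bigl[(v_a^{-1}-u_a^{-1})(u_b-pv_b)/M\bigr].
\end{equation}

\subsection{From the sum to the Jackson integral}

Choose integers $N_1\ge\dots\ge N_{n-1}\ge N_n=0$ and a parameter $A$. With the convention $t^{-N_0}:=A$, specialize to
\begin{equation}\label{locus}
v_a=u_a\,t^{N_{a-1}-N_a}/p,\qquad a=1,\dots,n .
\end{equation}
By (\ref{vanish}), $\cA_\nu$ vanishes unless $\nu^a$ has at most $N_a$ rows and the numbers $k_{a,i}=\nu^a_{N_a+1-i}$ increase weakly in both $a$ and $i$. Sums over $k$ below run over these arrays. Put
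\[
x'=pAx,\qquad y_{a,i}=x'p^{a-1}t^{i-1}q^{k_{a,i}},\qquad \Sigma_a=(1-t)\sum_iy_{a,i}=x'p^{a-1}-\xi_aE_a .
\]
Then (\ref{shift}) shows that $O_\nu=\,:U(x)\prod S_a(y_{a,i}):$, where $U$ is $O_\emptyset$ for $N_1=\dots=N_{n-1}=0$. Solving (\ref{O}), we have
\begin{equation}\label{U}
\begin{split}
U(x)={}&\exp\Bigl(-\sum_m\frac{(1-A^m)x^m}{m(1-q^m)}b^1_{-m}\Bigr)\\
&\times\exp\Bigl(\sum_m\frac{t^m(Ax)^{-m}}{m(1-q^m)}\Bigl[(1-p^mA^m)b^1_m+(1-p^m)\sum_{a\ge2}p^{(1-a)m}b^a_m\Bigr]\Bigr).
\end{split}
\end{equation}

Order the labels $I=(a,i)$ lexicographically. Let $e_a=\varepsilon_a-\varepsilon_{a+1}$ be the simple roots. Set $e_I=e_a$, $C_{IJ}=(e_I,e_J)$ and $m_I=1+\sum_{J>I}C_{IJ}$. The Jackson weight is
\begin{equation}\label{Delta}
\begin{split}
\Delta(k)={}&\prod_{I=(a,i)}\Bigl(\frac{u_{a+1}}{u_a}t^{m_I}\Bigr)^{k_I}\prod_i\frac{(qy_{1,i}/x')_\infty}{(qAy_{1,i}/x')_\infty}\\
&\times\prod_a\prod_{i<j}\Bigl(1-\frac{y_{a,j}}{y_{a,i}}\Bigr)\frac{(py_{a,j}/y_{a,i})_\infty}{(ty_{a,j}/y_{a,i})_\infty}\;\prod_a\prod_{i,j}\frac{(ty_{a+1,j}/y_{a,i})_\infty}{(y_{a+1,j}/y_{a,i})_\infty}.
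\end{split}
\end{equation}
It is finite and nonzero on the allowed arrays. Put $\Sigma_0=(A-1)x$. By (\ref{flip}), the replacement of $y=y_{a,i}$ by $qy$ multiplies $\Delta$ by
\[
\frac{v_{a+1}}{t\,v_a}\,\PE\Bigl[\frac{\Sigma_{a-1}+p^{-1}\Sigma_{a+1}-(1+p^{-1})(\Sigma_a-(1-t)y)}{ty}\Bigr].
\]
The terms proportional to $x'$ cancel in the argument. What remains is the argument in (\ref{ratio}) with $z_0=ty$, plus $t^{-1}-t$. Since $\PE[t^{-1}-t]=-t$, the two ratios coincide. Every allowed array is reached from $k=0$ by such steps, so $\cA_\nu=\Delta(k)/\Delta(0)$.

The products in $\Delta(0)$ telescope. With (\ref{sum}) and (\ref{norm}), we obtain
\begin{equation}\label{Jackson}
\sum_k\Delta(k):U(x)\prod_{a,i}S_a(y_{a,i}):\;=\cZ_N\,\cV(x),
\end{equation}
\begin{equation}\label{ZN}
\cZ_N=\prod_{a=1}^{n-1}\prod_{j=1}^{N_a}\frac{(q)_\infty(t)_\infty}{(t^j)_\infty(qt^{j-1-N_{a-1}})_\infty}\;\prod_{1\le a<b\le n}\prod_{i=1}^{N_{b-1}-N_b}\frac{(t^iu_b/v_a)_\infty}{(t^iu_b/u_a)_\infty}.
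\end{equation}
After clearing denominators, each matrix element of (\ref{Jackson}) is an identity of power series in the $u_{a+1}/u_a$. It holds numerically wherever the series converge absolutely.

\section{Root of unity limit and parafermionic screening charges}

We supplement (\ref{limit}) with
\begin{equation}\label{limit2}
u_a=\omega^{-\sigma_a}\ex^{hP_a},\qquad v_a=\omega^{-\sigma'_a}\ex^{hP'_a},\qquad A=\ex^{-\kappa h},\qquad \sigma,\sigma'\in\mathbb Z^n .
\end{equation}
We call $(\beta,P)$ generic if $\beta,P_1,\dots,P_n$ are algebraically independent over $\mathbb Q$. In this section $(\beta,P,\kappa)$ is real and generic in the same sense, with $0<\beta<1$ and $\kappa>0$. We set $\gamma=(\beta-1)/r$ and $|N|=\sum_{a\ge1}N_a$. The condition (\ref{locus}) becomes charge conservation:
\begin{equation}\label{charge}
\sigma'=\sigma+\sum_aN_ae_a,\qquad P'=P+\beta\sum_aN_ae_a+\kappa\,\varepsilon_1+(1-\beta)\sum_a\varepsilon_a .
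\end{equation}

\subsection{$q\to\omega$ limit of $q$-bosons}

In the limit, $\tau_m\to\beta$ if $r\mid m$ and $\tau_m\to1$ otherwise. With these values, (\ref{S}) and (\ref{U}) tend to
\begin{align*}
\mathsf S_a(y)&=\exp\Bigl(-\sum_m\frac{\tau_m}my^m(e_a,b_{-m})\Bigr)\exp\Bigl(\sum_m\frac{\tau_m}my^{-m}(e_a,b_m)\Bigr),\\
\mathsf U(x)&=\exp\Bigl(-\kappa\sum_{r\mid m}\frac{x^m}mb^1_{-m}\Bigr)\exp\Bigl(\sum_{r\mid m}\frac{x^{-m}}m\Bigl[\kappa b^1_m+(1-\beta)\sum_ab^a_m\Bigr]\Bigr).
\end{align*}
Let $\varrho$ be the ratio of the right argument to the left one. The contractions are
\begin{equation}\label{contr}
\begin{gathered}
\mathsf S_a\mathsf S_b:\ \bigl[(1-\varrho)(1-\varrho^r)^\gamma\bigr]^{(e_a,e_b)},\qquad
\mathsf U\mathsf S_a,\ \mathsf S_a\mathsf U:\ (1-\varrho^r)^{\delta_{a1}\kappa/r},\\
\mathsf U_\kappa\mathsf U_{\kappa'}:\ (1-\varrho^r)^{\kappa'(\kappa+1-\beta)/(r\beta)} .
\end{gathered}
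\end{equation}

Let $\mathcal D_N$ be the region of $(0,1)^{|N|}$ in which $w_{a,i}$ decreases in both $a$ and $i$, equipped with the piecewise constant weight
\begin{equation}\label{chain}
\prod_{w_{a+1,j}>w_{a,i}}\frac{\sin\pi\gamma(i-j)}{\sin\pi\gamma(i-j+1)} .
\end{equation}
This is the chain of \cite{TV,War}. With $\alpha_I=(P-\sigma,e_I)/r+\gamma$, define the screened vertex operator
\begin{equation}\label{VN}
\begin{split}
\sV_N(x)={}&\int_{\mathcal D_N}\prod_I\frac{\de w_I}{rw_I}\,w_I^{\alpha_I}\prod_i(1-w_{1,i})^{\kappa/r}\prod_{I<J}|w_I-w_J|^{\gamma C_{IJ}}\\
&\times\sum_{z_I^r=w_I}\prod_Iz_I^{(\sigma,e_I)+1}\prod_{I<J}(z_I-z_J)^{C_{IJ}}:\mathsf U(x)\prod_{I=(a,i)}\mathsf S_a(xz_I):.
\end{split}
\end{equation}

\noindent Remark. This is the Coulomb gas operator of the coset (\ref{coset}). The modes with $r\nmid m$ are twisted bosons in the $w$-plane. The sum over the $r$ roots $z$ turns their exponential into the parafermion current $\psi_a(w)$ of \cite{Gep}, in the realization of \cite{IOY,IOY2}. The modes with $r\mid m$ form an ordinary boson $\phi(w)$. Thus the screening current is $\psi_a\,\ex^{\sqrt{\beta/r}\,(e_a,\phi)}$, and $\mathsf U$ is a semi-degenerate exponential of $\phi$ times a $U(1)$ operator. The central charge is $r(n^2-1)/(r+n)-n(n^2-1)(\beta-1)^2/(r\beta)$ \cite{IOY2}.

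\subsection{$q\to\omega$ limit of the Jackson integral}

We begin with a uniform estimate. Let $Q=q^r=\ex^{-rh}$, fix $\alpha\in\mathbb R$, and let $z$ be a positive multiple of a power of $\omega$. Exactly one of $z,zq,\dots,zq^{r-1}$ is positive. Write it as $Q^c$, and suppose that $c$ stays in a fixed class modulo $\mathbb Z$ and avoids $0,-1,-2,\dots$. Then
\begin{equation}\label{est}
\frac{(zQ^\alpha)_\infty}{(z)_\infty}=B\prod_{l=0}^{r-1}|1-zq^l|^{-\alpha},\qquad
B\to\begin{cases}1,&\lim|z|<1,\\ \sin\pi(c+\alpha)/\sin\pi c,&\lim|z|>1,\end{cases}
\end{equation}
and $B$ is bounded uniformly in $z$ and small $h$.

To prove this, write $(z)_\infty=\prod_l(zq^l;Q)_\infty$. The positive ray contributes $|1-Q^c|^{-\alpha}\prod_{m\ge0}g(c+m)$, where
\[
g(s)=\frac{1-Q^{s+\alpha}}{1-Q^s}\,\Bigl|\frac{1-Q^s}{1-Q^{s+1}}\Bigr|^\alpha .
\]
The second derivative of $\log|1-Q^s|$ is at most $s^{-2}$ in modulus, so $\log g(s)=O(s^{-2})$ for large $|s|$, uniformly in $Q$. Also $g(s)\to(1+\alpha/s)|s/(s+1)|^\alpha$ as $h\to0$. Hence the product is bounded. It tends to $1$ for $c\to+\infty$, and to the sine ratio for $c\to-\infty$ by Euler's product.

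On any other ray, the second derivatives of $\log(1-\omega^jQ^s)$ along $s\in c+\mathbb Z$ sum to $O(h)$. The same argument gives the contribution $(1-zq^l)^{-\alpha}(1+O(h))$. The phases of conjugate rays cancel in the limit, and (\ref{est}) follows.

Now fix the sheets $s_I=k_I+i-1 \bmod r$, and put
\[
\theta_I=hk_I,\qquad z_I=\omega^{s_I}\ex^{-\theta_I},\qquad w_I=z_I^r .
\]
Then $y_I\simeq xz_I$. Each $\theta_I$ runs over a lattice of spacing $rh$, and $|\de\theta_I|=\de w_I/(rw_I)$. Since $p=Q^{-\gamma}$, the two-body factors of (\ref{Delta}) are
\[
(1-\varrho)(1-p\varrho)\frac{(t\varrho\,Q^{-2\gamma})_\infty}{(t\varrho)_\infty},\qquad
\frac1{1-\varrho}\,\frac{(q\varrho\,Q^\gamma)_\infty}{(q\varrho)_\infty},\qquad \varrho=\frac{y_J}{y_I}.
\]
The one-body factor is of the form (\ref{est}) with $\alpha=-\kappa/r$. The case $\lim|\varrho|>1$ occurs only for $I=(a,i)$ and $J=(a+1,j)$ with $j<i$. There $c\equiv\gamma(j-i-1)$, which produces the weight (\ref{chain}).

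The first product in (\ref{Delta}) equals $\prod_Iz_I^{(\sigma,e_I)+m_I}w_I^{(P-\sigma,e_I)/r+\gamma m_I}$, times a power of $\omega$ that does not depend on $k$. Up to this constant phase, the summand of (\ref{Jackson}) therefore converges almost everywhere to the integrand of (\ref{VN}).

It remains to justify the passage to the integral. Between states of degree at most $D$, the operator part is a Laurent polynomial of bounded degree in the $y_I$. Suppose that all $P_a-P_{a+1}$ exceed a suitable bound depending only on $N$, $D$ and $r$. By (\ref{est}), the summand is then at most
\begin{equation}\label{bound}
\mathrm{const}\cdot\ex^{-\sum\theta_I}\prod_{I<J}\bigl(h+|\theta_I-\theta_J|\bigr)^{c_{IJ}},\qquad c_{IJ}=C_{IJ}(\gamma+\delta_{s_Is_J}).
\end{equation}

Consider a cluster of $m\ge2$ variables occupying $\ell$ sheets. Let $\lambda_s\neq0$ be the sum of its roots $e_I$ on the occupied sheet $s$. Put $\lambda=\sum_s\lambda_s$ and $\mathfrak a=\sum_s(\lambda_s,\lambda_s)/2\ge1$. The degree of convergence of the cluster is
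\[
m-1+\sum_{I<J}c_{IJ}=\mathfrak a-1+\gamma\bigl(\tfrac12(\lambda,\lambda)-m\bigr).
\]
By Cauchy-Schwarz and $m\ge\ell$, we have $\frac12(\lambda,\lambda)-m\le\ell(\mathfrak a-1)\le r(\mathfrak a-1)$. Since $\gamma<0$, the degree is at least $\beta(\mathfrak a-1)$, which is positive for $\mathfrak a>1$. If $\mathfrak a=1$, then $\ell=1$ and the degree is $\gamma(1-m)>0$.

Order the $\theta_I$. Each $h+|\theta_I-\theta_J|$ is comparable to the largest of the quantities $h+(\text{gap})$ over the consecutive gaps between $\theta_I$ and $\theta_J$. Take these quantities as variables, order them, and integrate starting from the smallest. At each step the accumulated exponent is a sum of cluster degrees, so the integral of (\ref{bound}) is bounded uniformly in $h\ge0$.

The inequalities are strict, so the same holds with $c_{IJ}$ replaced by $(1+\epsilon)c_{IJ}$ for small $\epsilon>0$. The summands, regarded as step functions of $\theta$, are thus uniformly integrable with uniformly small tails. By Vitali's theorem, (\ref{VN}) converges absolutely and
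\begin{equation}\label{2dlimit}
\lim_{h\to0}\,(rh)^{|N|}\cZ_N\,\cV(x)=(\text{a power of }\omega)\times\sV_N(x)
\end{equation}
between states of degree at most $D$. The projection of \cite{IOY} is the sum over $k_I$ modulo $r$.

\subsection{$q\to\omega$ limit of the normalization}

From now on $\zeta$ runs over the $r$-th roots of unity other than $1$. For an expression $f$ in $q,t,u,v,A$, let $f(\zeta)$ be its value at $h=0$ with $\omega$ replaced by $\zeta$. For example, $M(\zeta)=|1-\zeta|^2$. For any function with $f(\bar\zeta)=\overline{f(\zeta)}$, define
\begin{equation}\label{Omega}
f_j=\frac1r\sum_{\zeta\ne1}\zeta^{-j}f(\zeta)\in\mathbb R,\qquad
\Omega[f]=h^{f_0}\prod_{j=1}^{r-1}(1-\omega^j)^{f_j},
\end{equation}
with principal branches. Then $\Omega[f+g]=\Omega[f]\,\Omega[g]$. Taking the real part of $f$ symmetrizes $f_j$ under $j\to-j$, so $|\Omega[f]|=\Omega[\mathrm{Re}f]$.

Let $W=\sum_a\zeta^{-\sigma_a}$ and $W'=\sum_a\zeta^{-\sigma'_a}$. We introduce the normalization function
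\begin{equation}\label{Xi}
\Xi_{\sigma'\sigma}=\Omega\Bigl[\frac{|W|^2+|W'|^2-2W'\overline W}{2M}\Bigr]\propto h^d,\qquad
d=\frac1{2r}\sum_{\zeta\ne1}\frac{|W'-W|^2}{|1-\zeta|^2}.
\end{equation}

For a monomial $m=\omega^s\ex^{-ch}$, let $l_j\in\{0,\dots,r-1\}$ solve $s+l_j\equiv j \bmod r$, and put
\[
\Gamma\langle m\rangle=\Gamma\Bigl(\frac{c+l_0}r\Bigr).
\]
Splitting $(m)_\infty$ into $r$ rays and using the limit of the $Q$-gamma function, we get
\[
(m)_\infty\simeq\frac{(Q;Q)_\infty\,(rh)^{1-(c+l_0)/r}}{\Gamma\langle m\rangle}\prod_{j=1}^{r-1}(\omega^j;Q)_\infty(1-\omega^j)^{-(c+l_j)/r}.
\]
Moreover, $l_j=\frac{r-1}2-\sum_{\zeta\ne1}\zeta^{s-j}/(1-\zeta)$.

Let $F$ be the sum of the arguments in the numerator of (\ref{ZN}) minus those in the denominator. We have $\mathrm{rk}\,F=0$, and (\ref{locus}) gives $\det F=q^{|N|}$. Hence, apart from the gamma functions, $(rh)^{|N|}\cZ_N$ behaves as $r^{f_0}\Omega[f]$ with $f=|N|+F(\zeta)/(1-\zeta)$. Put $\delta_a=(v_a-u_a)(\zeta)$, and note that $\zeta^{N_0}$ stands for $1$. Summing the geometric series, we find
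\[
f=|N|\,\frac{1+\zeta}{1-\zeta}+\frac1M\sum_{a=1}^n(1-\zeta^{N_a})(1+\zeta^{-N_{a-1}})+\frac1M\sum_{a<b}\bar\delta_a\delta_b .
\]
The first term is imaginary. The real part of the second telescopes to $\sum_a|\delta_a|^2/(2M)$. Therefore $\mathrm{Re}f=|W'-W|^2/(2M)$, and
\begin{equation}\label{ZNlimit}
(rh)^{|N|}\cZ_N\simeq(\text{phase})\times\Xi_{\sigma'\sigma}\,\Gamma_N ,
\end{equation}
\begin{equation}\label{Gamma}
\Gamma_N=r^d\prod_{a=1}^{n-1}\prod_{j=1}^{N_a}\frac{\Gamma\langle t^j\rangle\,\Gamma\langle qt^{j-1-N_{a-1}}\rangle}{\Gamma\langle t\rangle}\;\prod_{1\le a<b\le n}\prod_{i=1}^{N_{b-1}-N_b}\frac{\Gamma\langle t^iu_b/u_a\rangle}{\Gamma\langle t^iu_b/v_a\rangle}.
\end{equation}
The phase depends only on $\sigma$ and $N$. For generic parameters, $\Gamma_N$ is real, finite and nonzero.

\section{$5d$ instanton weights and their projection onto ALE space}

\subsection{Brief review of the weights on $\mathbb R^4/\mathbb Z_r$}

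In this section $(\beta,P)$ and $(\beta,P')$ are generic, and (\ref{charge}) is not imposed. The holonomy assigns the $\mathbb Z_r$-charge $-\sigma_a$ to the diagram $Y_a$ and $-\sigma_a+j-i$ to its box $(i,j)$. Let $n_\ell$ and $k_\ell$ count the diagrams and the boxes of charge $\ell$. The first Chern class is encoded in
\[
c_Y(\zeta)=\Bigl(\sum_au_aE_{Y_a}\Bigr)(\zeta)=\sum_{\ell\in\mathbb Z_r}(n_\ell-2k_\ell+k_{\ell+1}+k_{\ell-1})\,\zeta^\ell .
\]
It vanishes exactly when $c_Y=n$.

The orbifold bifundamental weight keeps the $\mathbb Z_r$-invariant weights \cite{FMP}. In units $\epsilon_2=1$, $\epsilon_1=-\beta$, with Coulomb parameters $-P$ and $-P'$, it is
\begin{equation}\label{sN}
\begin{split}
\sN_{Y'Y}=\prod_{a,b}\;&{\prod_{s\in Y'_a}}'\bigl(P_b-P'_a+\arm_{Y'_a}(s)+1+\beta\,\leg_{Y_b}(s)\bigr)\\
\times\;&{\prod_{s\in Y_b}}'\bigl(P_b-P'_a-\arm_{Y_b}(s)-\beta\,\leg_{Y'_a}(s)-\beta\bigr).
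\end{split}
\end{equation}
The primes keep those factors that become divisible by $r$ under $(\beta,P,P')\to(1,\sigma,\sigma')$. The vector multiplet contributes $1/\sN_{YY}$, evaluated with the same $(\sigma,P)$ in both slots. The weights $\sN_{Y\emptyset}$ and $\sN_{\emptyset Y}$ each describe $n$ flavors.

\subsection{Limiting procedure and the normalization function}

By (\ref{Nek}), $N_{Y'Y}=\PE[-T_{Y'Y}]$, where $T_{Y'Y}$ is a sum of $n(|Y|+|Y'|)$ monomials and
\[
T_{Y'Y}(\zeta)=\bigl(W'\overline W-c_{Y'}\overline{c_Y}\bigr)/M .
\]
By Fourier inversion, the number of monomials of charge $j$ is $(T_{Y'Y})_j+n(|Y|+|Y'|)/r$. A monomial $\omega^j\ex^{-ch}$ contributes $1-\omega^j+O(h)$ for $j\ne0$ and $h(c+O(h))$ for $j=0$. Since $\prod_{j\neq0}(1-\omega^j)=r$,
\begin{equation}\label{Nlimit}
N_{Y'Y}(v,u)=(rh)^{n(|Y|+|Y'|)/r}\,\Omega[T_{Y'Y}]\,\bigl(\sN_{Y'Y}+O(h)\bigr).
\end{equation}

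Let us rescale the basis as
\begin{equation}\label{Khat}
\widehat K_Y=(rh)^{-n|Y|/r}\,\Omega[-T_{YY}/2]\;K_Y .
\end{equation}
The product in (\ref{K}) is $\PE[-T^+]$, where $T^+$ consists of $n|Y|$ monomials and $2\,\mathrm{Re}\,T^+(\zeta)=T_{YY}(\zeta)$. The same counting shows that the scalar $\widehat K_Y/\cP_Y$ has a finite nonzero limit.

By (\ref{FOS}), (\ref{Nlimit}) and (\ref{Khat}), the coefficient of $\widehat K_{Y'}(v)$ in $\Xi_{\sigma'\sigma}\cV(x)\widehat K_Y(u)$ is
\[
\Xi_{\sigma'\sigma}\,\Omega\bigl[T_{Y'Y}-\tfrac12T_{YY}-\tfrac12T_{Y'Y'}\bigr]\,x^{|Y'|-|Y|}\Bigl(\frac{\sN_{Y'Y}}{\sN_{Y'Y'}}+O(h)\Bigr).
\]
The function (\ref{Xi}) removes all dependence on $W$ and $W'$ from the prefactor, which becomes
\[
\Omega\Bigl[\frac{|c_{Y'}-c_Y|^2-2\im\,\mathrm{Im}(c_{Y'}\overline{c_Y})}{2M}\Bigr].
\]
This equals $1$ if $c_{Y'}=c_Y$. Otherwise it is a constant times a positive power of $h$. Hence the coefficient tends to
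\begin{equation}\label{4dlimit}
\delta_{c_{Y'},c_Y}\;x^{|Y'|-|Y|}\,\sN_{Y'Y}/\sN_{Y'Y'} .
\end{equation}

\noindent Remark. The case treated in \cite{IOY} has one gauge group with holonomy $\sigma$ and $2n$ flavors of charge zero. By (\ref{4dlimit}), the single function
\begin{equation}\label{XiIOY}
\Xi_{0\sigma}\Xi_{\sigma0}=\Omega\bigl[\,|W-n|^2/|1-\zeta|^2\,\bigr]
\end{equation}
normalizes all fixed points with vanishing first Chern class and removes all the others, at every instanton number. This proves the assumption made there. For $\sigma=(1,-1)$ the argument is $2-\zeta-\zeta^{-1}$, which gives $h^2/|1-\omega|^2$. For $\sigma=(2,-2)$ and $r\ge4$ we get $h^4|1-\omega|^2|1-\omega^2|^{-4}|1-\omega^3|^{-2}$. These are $\Xi_1$ and $\Xi_2$ of \cite{IOY}.

\section{$2d$-$4d$ connection for general $(n,r)$}

The limit (\ref{2dlimit}) was taken in the oscillator basis and for special momenta. The limit (\ref{4dlimit}) was taken in a basis that depends on $h$. We now remove both restrictions.

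\subsection{Limit of the vertex operator for generic momenta}

Fix $\sigma$ and $\sigma'$ with $\sum\sigma_a\equiv\sum\sigma'_a \bmod r$. Substitute (\ref{limit}) and (\ref{limit2}) into a matrix element of $\cV$ between oscillator monomials. We obtain a Laurent series in $h$. By the last sentence of subsection 2.1, its coefficients are rational functions whose denominators are polynomials in $(\beta,P)$ times polynomials in $(\beta,P')$.

By (\ref{2dlimit}) and (\ref{ZNlimit}), the coefficients of $h^m$ with $m<-d$ vanish at the parameters used in section three. These parameters are Zariski dense in the space of $(\beta,P,P')$. Indeed, $\sigma'$ matters only modulo $r$, so the integers $N_{b-1}-N_b$ with $b\ge2$ run independently over infinite arithmetic progressions. They determine $P'_b-P_b$ through (\ref{charge}). For each $N$, the remaining parameters $(\beta,P,P'_1)$ are dense in an open real set.

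Hence these coefficients vanish identically, and
\begin{equation}\label{sV}
\sV(x)=\lim_{h\to0}\Xi_{\sigma'\sigma}\cV(x)
\end{equation}
exists and is rational in $(\beta,P,P')$. It exists whenever $(\beta,P)$ and $(\beta,P')$ are separately generic, whatever the relation between $P$ and $P'$. The density also shows that $\sV$ is the only rational continuation of its values on the loci (\ref{charge}).

\subsection{Limit of the generalized Macdonald basis}

We recover the basis from a reflection operator by Gauss decomposition. The idea comes from the relation between $R$-matrices and stable envelopes \cite{MO}.

Let a superscript $R$ reverse the order of an $n$-tuple, and take $v=u^R$. Then $W'=W$ and $\Xi_{\sigma'\sigma}=1$. By (\ref{sV}), the degree preserving part $\mathcal R$ of $\cV$ has a finite limit. By (\ref{vanish}), $N_{Y'Y}(u^R,u)$ vanishes unless $Y'$ contains $Y^R$ componentwise. So (\ref{FOS}) gives
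\[
\mathcal R\,K_Y(u)=K_{Y^R}(u^R),\qquad\text{that is,}\qquad \mathcal R\,\cP_Y(u)=\Theta_Y\,\cP_{Y^R}(u^R).
\]
The rescaling (\ref{Khat}) is the same for $(Y,u)$ and $(Y^R,u^R)$. Hence the scalar $\Theta_Y$ has a finite nonzero limit.

Let $\Pi$ exchange $b^a$ with $b^{n+1-a}$. In a fixed degree, define matrices $L$ and $L'$ by $LB_Y=\cP_Y(u)$ and $L'B_Y=\Pi\,\cP_{Y^R}(u^R)$. Then
\[
\Pi\mathcal R=L'\,\Theta\,L^{-1}.
\]
Order the $B_Y$ by $\sum_aa|Y_a|$. By (F2), $L$ and $L'$ are unitriangular in opposite directions, so this is the Gauss decomposition of $\Pi\mathcal R$.

The monic Macdonald polynomials have finite limits under (\ref{limit}) \cite{Ug}. They remain a basis, being unitriangular in the monomial symmetric functions. Thus $\Pi\mathcal R$ has a finite limit in the basis $B_Y$. The entries of $L^{-1}$ are minors of $\Pi\mathcal R$ divided by products of the $\Theta_Y$. Hence $L^{-1}$ and $L$ have finite unitriangular limits, and the vectors
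\[
J_Y(\sigma,P)=\lim_{h\to0}\widehat K_Y(u)
\]
exist and form a basis. Combining this with (\ref{2dlimit}), (\ref{ZNlimit}) and (\ref{4dlimit}), we have proved our main result.

\medskip\noindent
\textbf{Theorem.} {\itshape Let $n\ge2$, $r\ge1$ and $\sum\sigma_a\equiv\sum\sigma'_a \bmod r$. Let $(\beta,P)$ and $(\beta,P')$ be generic.
\begin{enumerate}
\item[(a)] The vectors $J_Y(\sigma,P)$ form a basis of $\mathcal F$, with $\deg J_Y=|Y|$ and $J_\emptyset=|0\rangle$.
\item[(b)] The operator (\ref{sV}) exists, is rational in $(\beta,P,P')$, and satisfies
\begin{equation}\label{thm}
\sV(x)\,J_Y(\sigma,P)=\sum_{Y':\;c_{Y'}=c_Y}x^{|Y'|-|Y|}\,\frac{\sN_{Y'Y}}{\sN_{Y'Y'}}\,J_{Y'}(\sigma',P').
\end{equation}
\item[(c)] Suppose that (\ref{charge}) holds with real generic $(\beta,P,\kappa)$, $0<\beta<1$ and $\kappa>0$. Between states of bounded degree and for sufficiently large $P_a-P_{a+1}$, the integral (\ref{VN}) converges absolutely and
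\begin{equation}\label{thmc}
\sV_N(x)=\eta\,\Gamma_N\,\sV(x).
\end{equation}
Here $\Gamma_N$ is given by (\ref{Gamma}), and $\eta$ is a phase depending only on $\sigma$ and $N$.
\end{enumerate}}

\noindent
These identities extend to other values of the parameters by analytic continuation.

\subsection{Conformal blocks and the parafermionic Selberg integral}

Consider $\langle0|\sV_{N^{(L)}}(x_L)\cdots\sV_{N^{(1)}}(x_1)|0\rangle$. The $j$-th operator has parameter $\kappa_j$ and takes $(\sigma^{(j-1)},P^{(j-1)})$ to $(\sigma^{(j)},P^{(j)})$ according to (\ref{charge}). Put $X_j=x_j^r$, and order all the screening variables as they stand in the product.

We contract the operators by (\ref{contr}). Up to an overall monomial in the $X_j$, the result is the product of the $\mathsf U\mathsf U$ contractions and the Dotsenko-Fateev integral
\begin{equation}\label{DF}
\mathcal I(X)=\int\prod_I\de w_I\,w_I^{\alpha_I}\;G(w)\prod_{I<J}|w_I-w_J|^{\gamma C_{IJ}}\prod_{j=1}^L\prod_{I:\,e_I=e_1}|X_j-w_I|^{\kappa_j/r},
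\end{equation}
\[
G(w)=\sum_{z_I^r=w_I}\prod_I\frac{z_I^{(\sigma^{(0)},e_I)+1}}{rw_I}\prod_{I<J}(z_I-z_J)^{C_{IJ}} .
\]
Here $\alpha_I$ is formed with $(\sigma^{(0)},P^{(0)})$, and the $j$-th group of variables is integrated over $X_j\mathcal D_{N^{(j)}}$. As in \cite{MMS}, the factors coupling different groups are expanded in the ratios $X_j/X_{j+1}$ before integration. We strip off the overall monomial.

Up to a cocycle sign, $G$ is a correlator of $\widehat{\mathfrak{sl}}(n)_r$ currents. Indeed, if $\mathcal E_a(z)$ are the level one Frenkel-Kac currents, then $(rw)^{-1}\sum_{z^r=w}z\,\mathcal E_a(z)$ keeps their modes of degree divisible by $r$, and these have level $r$.

On the other hand, we can evaluate the same expectation value by (\ref{thm}) and (\ref{thmc}). At each order only finitely many intermediate states contribute. We obtain
\begin{equation}\label{main}
\prod_{j<k}\Bigl(1-\frac{X_j}{X_k}\Bigr)^{\frac{\kappa_j(\kappa_k+1-\beta)}{r\beta}}\mathcal I(X)
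=\pm\prod_{j=1}^L\Gamma_{N^{(j)}}\;Z^{\mathbb R^4/\mathbb Z_r},
\end{equation}
\[
Z^{\mathbb R^4/\mathbb Z_r}=\sum_{Y^{(1)},\dots,Y^{(L-1)}}\;\prod_{j=1}^{L-1}\frac{(X_j/X_{j+1})^{|Y^{(j)}|/r}}{\sN_{Y^{(j)}Y^{(j)}}}\prod_{j=1}^L\sN_{Y^{(j)}Y^{(j-1)}} .
\]
Here $Y^{(0)}=Y^{(L)}=\emptyset$, and the sum is restricted by $c_{Y^{(0)}}=\dots=c_{Y^{(L)}}$. The total phase is a sign because all the other factors are real. The series $Z^{\mathbb R^4/\mathbb Z_r}$ is the instanton partition function of the $U(n)^{L-1}$ linear quiver.

For $L=2$ and $\sigma^{(0)}\equiv\sigma^{(2)}\equiv0$, this is the $N_f=2n$ partition function of \cite{IOY} in the sector $q_\alpha=-\sigma^{(1)}_\alpha$. Each sector arises from screening numbers in suitable classes modulo $r$.

For $L=1$ the sum has one term. If $\sigma+\sum N_ae_a$ is a permutation of $\sigma$ modulo $r$, then
\begin{equation}\label{Selberg}
\int_{\mathcal D_N}\prod_I\de w_I\,w_I^{\alpha_I}\;G(w)\prod_i(1-w_{1,i})^{\kappa/r}\prod_{I<J}|w_I-w_J|^{\gamma C_{IJ}}=\pm\Gamma_N .
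\end{equation}
For $r=1$ this is Warnaar's $A_{n-1}$ Selberg integral \cite{War}. For $n=2$ it is a parafermionic Selberg integral of the kind evaluated by Bershtein, Fateev and Litvinov \cite{BFL}.

\subsection{Examples}

We check two cases with $n=r=2$ and $\sigma^{(0)}=0$ directly. Both have two screening variables, and $G=-2$. Write $\mathsf p_j=P_1^{(j)}-P_2^{(j)}$, so that $\alpha=(\mathsf p_0+\beta-1)/2$.

First take $L=1$ and $N_1=2$. Eq.\ (\ref{Gamma}) gives
\[
\Gamma_N=\frac{\Gamma(1+2\gamma)}{\Gamma(1+\gamma)}\prod_{j=0}^1\frac{\Gamma(\alpha+1+j\gamma)\,\Gamma(1+\kappa/2+j\gamma)}{\Gamma(\alpha+2+\kappa/2+(j+1)\gamma)} .
\]
This is Selberg's two dimensional integral over the square, that is, twice the integral over $\mathcal D_N$. It agrees with (\ref{Selberg}).

Next take $L=2$ with one screening charge in each operator. Then $\sigma^{(1)}=(1,-1)$, which is the sector of half-integer instanton number, and $\mathsf p_1=\mathsf p_0+\kappa_1+2\beta$. The leading coefficient of $\mathcal I$ is a product of Euler beta functions,
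\[
-2\,B\Bigl(\frac{\mathsf p_0+\beta+1}2,1+\frac{\kappa_1}2\Bigr)B\Bigl(\frac{\mathsf p_1+\beta-1}2,1+\frac{\kappa_2}2\Bigr).
\]
Both operators have $d=1$, and
\[
\Gamma_{N^{(j)}}=2\,\Gamma\Bigl(1+\frac{\kappa_j}2\Bigr)\frac{\Gamma\bigl((\mathsf p_{j-1}+\beta+1)/2\bigr)}{\Gamma\bigl((\mathsf p_{j-1}+\beta+\kappa_j+1)/2\bigr)} .
\]
Dividing by $\Gamma_{N^{(1)}}\Gamma_{N^{(2)}}$, we get $-2/\bigl(\mathsf p_1^2-(1-\beta)^2\bigr)$. This is the coefficient $Z^{(2)}_{1/2}=-2/\bigl(4a^2-(\epsilon_1+\epsilon_2)^2\bigr)$ computed from the instanton sum in \cite{IOY}.

\medskip
In summary, the root of unity limit exists for the vertex operator and for the fixed point basis, and it proves the $2d$-$4d$ connection (\ref{main}) on $\mathbb R^4/\mathbb Z_r$ for all $(n,r)$. We have not computed the constant sign in (\ref{main}), which drops out of normalized blocks. A characterization of $\sV$ by the Ward identities of the coset algebra alone, without free fields, is not addressed here.

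\end{document}
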